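\documentclass{amsproc}
\usepackage{amssymb,amsthm,amsmath,enumitem}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\tensor}{\otimes}
\newcommand{\D}{\mathbb{D}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\pp}{\mathbin{\square}}
\newcommand{\nor}{\textnormal{nor}}
\newcommand{\Enrich}[1]{#1\textnormal{-Cat}}
\newcommand{\hj}{\hat{\jmath}}
\newcommand{\hk}{\hat{k}}

\begin{document}

\title{Closed Gray tensor products for algebraic weak $n$-categories}
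\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $n$ we construct a finitary symmetric monoidal monad on a presheaf category whose algebras model weak $n$-categories, and likewise for $(\infty,n)$-categories. The algebras and their strict morphisms form a symmetric monoidal closed model category in which every object is fibrant. Its tensor product computes the cartesian product, and categories strictly enriched in it model all weak $(n{+}1)$-categories. Thus the formal properties of the Gray tensor product of 2-categories can be attained simultaneously in every dimension. The algebras are not globular. They are presheaves with chosen fillers that interchange strictly, and the main step is to show that imposing this interchange loses no homotopical information.
\end{abstract}
\tableofcontents

\section{Introduction}
The Gray tensor product of 2-categories is useful because of four facts.
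\begin{enumerate}[label=(G\arabic*)]
\item 2-categories are algebraic. With their strict morphisms they are the algebras of a finitary monad on a presheaf category, and every algebra is fibrant.
\item The tensor product is part of a symmetric monoidal closed structure.
\item This is a monoidal model structure \cite{Lack}, and it presents weak 2-categories with their cartesian product.
\item Every weak 3-category is equivalent to a category strictly enriched in it \cite{GPS}.
\end{enumerate}
The correspondence between multitensors and monads in \cite{Weber-Multitensors} provides a framework in which to look for analogues in higher dimensions, and their systematic construction is posed as an open problem in \cite{Weber-Funny}.

Progress so far has meant giving up one of the four properties. The funny tensor product of \cite{Weber-Funny} is closed for the algebras of a Batanin operad \cite{Batanin}, but it has no interchange cells and does not compute products. The tensor product of Gray categories due to Crans \cite{Crans}, recovered by multitensor lifting in \cite{BCW}, is not closed. Bourke and Gurski \cite{BG} proved that no tensor product makes Gray categories a monoidal model category. Bourke and Lobbia \cite{BL1,BL2} regain closedness in that dimension by using skew monoidal structures, whose coherence maps are not invertible. Rezk's $\Theta_n$-spaces \cite{Rezk} are cartesian closed but not algebraic, since only the fibrant objects are higher categories. Nikolaus \cite{Nikolaus} makes such models algebraic by choosing fillers, but his construction provides no tensor product. To our knowledge, no category with all four properties was known for any $n \geq 3$.

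The difficulty is explained in \cite{BG} by an argument attributed there to Dolan. In a closed category with strict morphisms, a transformation is a strict morphism into an object of squares. For the composite of two transformations to be another one, the two ways of composing a $2 \times 2$ grid of squares must be equal. But strict interchange is what the Eckmann--Hilton argument teaches us to avoid. We show that it can nevertheless be imposed, on all operations at once, without harm.

\begin{maintheorem}
Let $n \geq 0$ and $0 \leq k \leq \infty$, and let $\ca C$ be the $\infty$-category of $(n{+}k,n)$-categories in the sense of \cite{Rezk}. Thus $k=0$ gives weak $n$-categories and $k=\infty$ gives $(\infty,n)$-categories. There is a finitary symmetric monoidal monad $T$ on the presheaves on a countable symmetric monoidal category, whose category $\ca A$ of algebras and strict morphisms has the following properties.
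\begin{enumerate}
\item $\ca A$ is symmetric monoidal closed, and the free algebra functor is strong monoidal.
\item $\ca A$ is a combinatorial symmetric monoidal model category with cofibrant unit, in which every object is fibrant.
\item The symmetric monoidal $\infty$-category presented by $\ca A$ is $\ca C$ with its cartesian product.
\item Categories strictly enriched in $\ca A$ present the $\infty$-category of $\infty$-categories enriched in $\ca C$, that is, of $(n{+}1{+}k,n{+}1)$-categories.
\end{enumerate}
\end{maintheorem}

In particular the vertices of the internal hom $[X,Y]$ are the strict morphisms, and for cofibrant $X$ it is the $n$-category of all weak functors and their higher transformations. So weak $n$-categories form a strictly $\ca A$-enriched category.

The price is paid in the underlying data. An algebra is not a globular set with operations. Besides arrows it has squares, and cells of infinitely many other shapes, which are generated recursively. We do not settle whether some globular operad has the same four properties. If one does then its identities cannot be strict, by proposition(\ref{prop:no-iteration}).

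Several ideas are borrowed. Chosen fillers come from \cite{Nikolaus}, and our interchange axiom says that they generate a commutative monad in the sense of Kock \cite{Kock}. Recording fillers by unique thin cells goes back to Dakin \cite{Dakin}. Our signatures are a monoidal version of Makkai's \cite{Makkai}, and closing them under all finite extensions is in the spirit of Henry's cylinder coherators \cite{Henry}. Strict interchange between weak operations also underlies Trimble's definition \cite{Cheng,Weber-Multitensors}, and was studied for free operads by Bremner and Dotsenko \cite{BD}. The new ingredient is theorem(\ref{thm:free}), which shows that a free algebra is built by adding fillers only, so that no cell already present is ever identified with another.

The paper has the following plan. Section(\ref{sec:shapes}) attaches a category of shapes to a suitable cartesian model category, and appendix(\ref{sec:rezk}) checks that Rezk's model categories are suitable. Section(\ref{sec:algebras}) defines the algebras, gives their closed structure in proposition(\ref{prop:closed}), and describes the free ones. Section(\ref{sec:homotopy}) constructs the model structure in theorem(\ref{thm:model}) and identifies what it presents in theorem(\ref{thm:comparison}). Section(\ref{sec:enrichment}) treats enrichment in theorem(\ref{thm:enriched}). These four results are the four parts of the main theorem.

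\emph{Notation and terminology}. As in \cite{Weber-Multitensors}, $\emptyset$ is an initial object and $0$ is the object representing vertices. An object of a small category is identified with the presheaf it represents. An element $y \in Y(d)$ of a presheaf is a \emph{cell of shape $d$}, and its image under $u:d' \to d$ is written $y \cdot u$. The pushout product of two maps is written $f \pp g$. A category with weak equivalences \emph{presents} its $\infty$-categorical localisation. When it is symmetric monoidal and the tensor product preserves weak equivalences, the localisation is symmetric monoidal \cite[section 4.1.7]{Lurie}. For a monoidal model category this is applied to the cofibrant objects.

\section{Shapes}
\label{sec:shapes}
We replace a given model category by a category of presheaves in which the tensor product is free. A cell of a tensor product will be just a pair of cells, and so every cell will have a well-defined set of coordinates.

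\subsection{The model category to be made algebraic}
Let $\ca M$ be the category of presheaves on a countable category with finite hom-sets and a terminal object. An object of $\ca M$ is \emph{finite} when it is finitely presentable, and a \emph{point} of it is a map from $1$. Since $1$ is representable, taking points preserves colimits, and a finite object has finitely many points. We suppose that $\ca M$ has a combinatorial model structure satisfying the following conditions.
\begin{enumerate}[label=(M\arabic*)]
\item The cofibrations are the monomorphisms, and the cartesian product makes $\ca M$ a monoidal model category.
\item Finite products of finite objects are finite, the monomorphisms between finite objects generate the cofibrations, and every non-initial object has a point.
\item The fibrant objects are the injectives for some set of trivial cofibrations between finite objects, and $1$ has a finite cylinder $1+1 \to \I \to 1$.
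\item Every map $1 \to K$ in the homotopy category is represented by a point of $K$.
\end{enumerate}
We write $\ca C$ for the $\infty$-category presented by $\ca M$. By proposition(\ref{prop:rezk}) the $\infty$-categories of the main theorem arise in this way.

\subsection{Signatures}
\begin{definition}
A \emph{signature} is a sequence of sets $\emptyset=\Sigma_0 \subseteq \Sigma_1 \subseteq \dots$ of \emph{sorts}, in which each $\sigma \in \Sigma_{t+1} \setminus \Sigma_t$ is equipped with a finite normal presheaf $\partial\sigma$ on the category $\D_t$ defined below. A presheaf is \emph{finite} when it has finitely many cells, and \emph{normal} when no cell is fixed by a non-trivial automorphism of its shape.

An object of $\D_t$ is a finite list of sorts from $\Sigma_t$. It is called a \emph{shape}, and the positions in the list are its \emph{coordinates}. A morphism $d \to (\sigma_1,\dots,\sigma_r)$ is a partition of $d$ into possibly empty sublists $d_1,\dots,d_r$, together with a \emph{component} at each $\sigma_i$. A component is either a cell of $\partial\sigma_i$ of shape $d_i$, or else the identity, which is allowed when $d_i=(\sigma_i)$. A morphism into $d$ restricts to morphisms into the $d_i$, and composition is defined by letting these act on the components.
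\end{definition}
Write $\D$ for the union of the $\D_t$ and $\ca P$ for its category of presheaves. Each $\D_t$ is a sieve in $\D$, and we extend presheaves from it by the empty set. Every finite presheaf comes from some $\D_t$. The empty list is written $0$, and cells of this shape are \emph{vertices}. The presheaf represented by a sort $\sigma$ is $\partial\sigma$ with one further cell.

The isomorphisms of $\D$ are the permutations of coordinates. Define the degree of a shape to be the sum of the degrees of its sorts, and the degree of $\sigma$ to be the least positive integer exceeding the degrees of the shapes of all cells of $\partial\sigma$. Non-invertible morphisms raise degree, and those into $c$ form a subpresheaf $\partial c \subseteq c$. Representables are finite and normal, and any presheaf with a map to a normal presheaf is normal. By attaching cells in order of degree, every monomorphism between normal presheaves is a relative cell complex of the maps $\partial c \to c$. A map with the right lifting property for all $\partial c \to c$ is called a \emph{trivial fibration}. By the small object argument, any map out of a normal presheaf factors as a monomorphism into a normal presheaf followed by a trivial fibration.

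Concatenation makes $\D$ symmetric monoidal with unit $0$, and Day convolution makes $\ca P$ symmetric monoidal closed. One has
\begin{equation}\label{eq:cauchy}
(X \tensor Y)(d) = \coprod_{d = d_1 \sqcup d_2} X(d_1) \times Y(d_2),
\end{equation}
since this holds for representables and both sides preserve colimits in each variable. Hence $\tensor$ preserves finiteness and normality. The pushout product of two monomorphisms is a monomorphism, and the cells outside its image are the pairs of cells outside the two images. In particular $(\partial c \to c) \pp (\partial d \to d)$ is $\partial(c \tensor d) \to c \tensor d$.

\subsection{The signature generated by $\ca M$}
\label{ssec:generated}
We now define a particular signature, together with a colimit preserving strong symmetric monoidal functor $|-|:\ca P \to \ca M$. Suppose that $\D_t$ is given, and that $|-|$ is defined for presheaves on it.
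\begin{definition}\label{def:extension}
An \emph{extension} is a finite normal presheaf $A$ with at least one vertex, together with a monomorphism $|A| \to K$ into a finite object of $\ca M$, such that every map $1 \to K$ in the homotopy category is represented by a vertex of $A$.
\end{definition}
To form $\Sigma_{t+1}$, add one sort $\sigma$ for each isomorphism class of extensions with $A$ a presheaf on $\D_t$. Put $\partial\sigma=A$ and $|\sigma|=K$. A list of sorts is sent to the product of their realisations, and a cell $d \to A$ acts as $|d| \to |A| \to K$. This defines a strong symmetric monoidal functor on $\D_{t+1}$, which we extend by colimits. The resulting category $\D$ is countable, and every extension is isomorphic to one given by a sort. We write $E$ for a sort with $\partial E=0+0$ and $|E|=\I$.

\begin{lemma}\label{lem:realisation}
\begin{enumerate}
\item $|-|$ sends finite normal presheaves to finite objects, and monomorphisms between normal presheaves to monomorphisms.
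\item Every non-empty presheaf has a vertex. Every map $1 \to |X|$ in the homotopy category is represented by a vertex of $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
The object $|c|$ is finite by (M2), and $|\partial c| \to |c|$ is a pushout product of monomorphisms. This gives (1). Every $\partial\sigma$ has a vertex, hence so does every shape. By (M4) a map $1 \to |X|$ in the homotopy category is represented by a point, and this point factors through $|c| \to |X|$ for some cell of $X$. Now apply definition(\ref{def:extension}) in each coordinate of $c$.
\end{proof}

The presheaves underlying our algebras will not be normal, so we need a derived form of $|-|$. Let $\|-\|$ be the colimit preserving functor from presheaves of spaces on $\D$ to $\ca C$ which extends $c \mapsto |c|$. We apply it to presheaves of sets by regarding sets as discrete spaces. It then preserves coproducts, filtered colimits and pushouts along monomorphisms. There is a natural map $\|X\| \to |X|$. By induction on cells and lemma(\ref{lem:realisation}), this map is an equivalence when $X$ is normal.

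\begin{definition}
A map $f$ of $\ca P$ is a \emph{weak equivalence} when $\|f\|$ is an equivalence. It is \emph{anodyne} when it is moreover a monomorphism between finite normal presheaves. A \emph{fibration} is a map with the right lifting property for all anodyne maps, and $X$ is \emph{fibrant} when $X \to 1$ is a fibration.
\end{definition}
By (M1), the pushout product of an anodyne map with a monomorphism between finite normal presheaves is anodyne.

\section{Algebras with interchanging fillers}
\label{sec:algebras}
Until corollary(\ref{cor:unit}) this section involves no homotopy theory, and the signature is arbitrary. We fix a set $\ca J$ of monomorphisms $j:A_j \to B_j$ between finite normal presheaves, such that
\begin{equation}\label{eq:J}
\textnormal{$A_j$ is non-empty and $j$ is bijective on vertices.}
\end{equation}

\subsection{Algebras}
\begin{definition}\label{def:algebra}
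An \emph{algebra} is a presheaf $X$ together with a section
\[ s_j:[A_j,X] \to [B_j,X] \]
of the restriction map, for each $j \in \ca J$. Thus each $x:A_j \tensor K \to X$ has a chosen extension $s_jx:B_j \tensor K \to X$, naturally in the parameter $K$. We require that for all $j,k \in \ca J$, distinct or not, and all $x:A_j \tensor A_k \tensor K \to X$,
\[ s_js_kx = s_ks_jx : B_j \tensor B_k \tensor K \to X. \]
Here $s_j$ acts on the first tensor factor and $s_k$ on the second. A morphism of algebras is a map of presheaves commuting with the $s_j$. We write $U:\ca A \to \ca P$ for the forgetful functor.
\end{definition}
\begin{example}
Let $\ca M$ be one of Rezk's model categories with $n \geq 1$. There is a sort $\alpha$ realising the walking arrow, and a sort realising the commutative triangle whose boundary consists of three arrows. The inclusion $j$ of a composable pair into the triangle is anodyne and satisfies (\ref{eq:J}). With parameter $0$ the operation $s_j$ composes arrows. With parameter $\alpha$ it composes squares, which are the cells of shape $\alpha \tensor \alpha$. The axiom for $k=j$ includes the equation for $2 \times 2$ grids mentioned in the introduction. No associativity or unit law is imposed.
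\end{example}

\subsection{Thin coordinates and the closed structure}
Enlarge the signature by one sort $\hj$ for each $j \in \ca J$, with $\partial\hj=B_j$, and write $\D^+$ for the resulting category of shapes. It contains $\D$ as a sieve. Coordinates labelled by the new sorts are \emph{thin} and the others are \emph{ordinary}. A shape is thin when it has a thin coordinate. No thin coordinate occurs in the boundary of a sort. We permute coordinates freely, and so write a shape as $e=t \tensor c$, where $t$ has only thin coordinates and $c$ only ordinary ones.

The \emph{spine} $\Sp(e)=\Sp(t) \tensor c \subseteq e$ is obtained by replacing each factor $\hj$ by $A_j$. It is a non-empty finite presheaf on $\D$. The spine of a cell $e \to Y$ is its restriction to $\Sp(e)$. A presheaf $Y$ on $\D^+$ is a \emph{nerve} when every map $\Sp(e) \to Y$ is the spine of exactly one cell.

\begin{lemma}\label{lem:nerves}
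Restriction to $\D$ gives an equivalence between the category of nerves and $\ca A$.
\end{lemma}
\begin{proof}
Let $Y$ be a nerve. Extending $A_j \tensor c \to Y$ to $\hj \tensor c$ and restricting to $B_j \tensor c$ defines $s_j$. If $z$ is the cell with spine $x:A_j \tensor A_k \tensor c \to Y$, then by uniqueness both $s_js_kx$ and $s_ks_jx$ are the restriction of $z$ to $B_j \tensor B_k \tensor c$.

Conversely let $X$ be an algebra. Let $B(e)$ be the restriction of the representable $e$ to $\D$, which is obtained by replacing each $\hj$ by $B_j$. Any $x:\Sp(e) \to X$ has an extension $sx:B(e) \to X$, found by filling the thin coordinates in any order. Put $Y(e)=\ca P(\Sp(e),X)$, and for $u:d \to e$ let $x \cdot u$ be the restriction of $sx \circ B(u)$ to $\Sp(d)$. The morphism $u$ carries each thin coordinate of $d$ identically to one of $e$. Filling those coordinates last, and using naturality in the parameter, gives $s(x \cdot u)=sx \circ B(u)$. So $Y$ is a presheaf, and it is a nerve. The two constructions are mutually inverse.
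\end{proof}

\begin{proposition}\label{prop:closed}
$\ca A$ is locally finitely presentable and symmetric monoidal closed. The functor $U$ is finitary and monadic, its left adjoint $F$ is strong symmetric monoidal, and $U[FK,Y] \cong [K,UY]$.
\end{proposition}
\begin{proof}
Nerves form a small orthogonality class, so they are reflective among presheaves on $\D^+$. A presheaf $Y$ is a nerve if and only if $[\hj,Y] \to [A_j,Y]$ is invertible for all $j$. For sufficiency replace the thin factors of a shape one at a time. For necessity note that a nerve is orthogonal to the inclusions of $A_j \tensor \Sp(e)$ into both $A_j \tensor e$ and $\hj \tensor e$. Hence $[K,Y]$ is a nerve whenever $Y$ is. By Day's reflection theorem \cite{Day}, the nerves form a symmetric monoidal closed category and the reflection is strong symmetric monoidal. Extension from $\D$ by the empty set is strong symmetric monoidal too, and $F$ is the composite of the two. The formula for $U[FK,Y]$ follows by adjunction.

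The functors $[A_j,-]$ and $[B_j,-]$ preserve filtered colimits, since $A_j \tensor c$ and $B_j \tensor c$ are finite. So by definition(\ref{def:algebra}), $U$ creates filtered colimits and absolute coequalisers. Thus $U$ is finitary and monadic, and $\ca A$ is locally finitely presentable.
\end{proof}
It follows that $T=UF$ is a finitary symmetric monoidal monad. The unit of $\ca A$ is $F0$, so the vertices of $[X,Y]$ are the morphisms $X \to Y$.

\subsection{Free algebras}
A reflection into an orthogonality class normally both adds fillers and identifies them. We will see that here the identifications can be avoided. To do this we keep track of all the ways in which a cell has been produced by an operation.

A morphism of $\D^+$ is \emph{inner} when its components at ordinary coordinates are identities, and its component at each $\hj$ is the identity or a cell of $B_j \setminus A_j$. It is \emph{outer} when its component at each $\hj$ is the identity or a cell of $A_j$. Both classes are closed under composition, and outer morphisms carry spines into spines. By sorting components into the two kinds, every morphism factors as an inner one followed by an outer one, uniquely up to isomorphism. The non-inner morphisms into $e$ form a subpresheaf $\Lambda e$. The inclusion $\Lambda e \to e$ is the pushout product of the maps $A_j \to \hj$ for the thin coordinates and $\partial\sigma \to \sigma$ for the ordinary ones.

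A \emph{root} on a shape $d$ is a triple $\rho=(S,j,b)$. Here $S$ is a set of ordinary coordinates of $d$, called the \emph{support}, and $b$ is a cell of $B_j \setminus A_j$ whose shape is the sublist of $d$ on $S$. Supports are non-empty by (\ref{eq:J}). A set $R$ of roots with disjoint supports gives an inner morphism
\[ f_R:d \to d/R, \]
where $d/R$ is obtained by replacing each support by the corresponding thin coordinate $\hj$, and the component there is $b$. We use the same name for the tensor product of $f_R$ with an identity. Up to a permutation of its codomain, every inner morphism is $f_R$ for a unique $R$. Moreover $f_R$ factors through $f_{R'}$ by an inner morphism if and only if $R' \subseteq R$. Since supports are non-empty, each coordinate of $d/R$ receives a coordinate of $d$. Consequently
\begin{equation}\label{eq:cancel}
gf=g'f \textnormal{ with $f,g,g'$ inner} \quad \Longrightarrow \quad g=g'.
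\end{equation}

A cell $y$ of a presheaf $Y$ on $\D^+$ \emph{has the root} $\rho$ when $y=y' \cdot f_{\rho}$ for some $y'$. This property is preserved on taking faces in coordinates outside the support. A map $x:\Sp(t) \tensor c \to Y$ has the root $\rho$, where $\rho$ is a root on $c$, when $x(a \tensor c)$ has the root $\rho$ for every cell $a$ of $\Sp(t)$.

\begin{definition}
A presheaf $Y$ on $\D^+$ is \emph{rooted} when the following hold.
\begin{enumerate}[label=(R\arabic*)]
\item Inner morphisms act injectively on $Y$.
\item The roots of a cell $y$ have disjoint supports, and $y=y' \cdot f_R$ for some $y'$, where $R$ is the set of all of them.
\item Every root of the spine of a cell is a root of that cell.
\item Cells of the same shape with the same spine are equal.
\end{enumerate}
\end{definition}
\begin{lemma}\label{lem:roots}
Let $Y$ be rooted.
\begin{enumerate}
\item If $y=y' \cdot f_R$, then the roots of $y$ are those in $R$ together with those of $y'$.
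\item If $x:\Sp(t) \tensor c \to Y$ has the root $\rho$, then $x=x' \circ f_{\rho}$ for a unique $x':\Sp(t) \tensor (c/\rho) \to Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1): The roots listed are clearly roots of $y$. Let $\rho \notin R$ be another root of $y$. By (R2) its support is disjoint from those in $R$, and $y=(y'' \cdot f_{\rho}) \cdot f_R$ for some $y''$. By (R1), $y'=y'' \cdot f_{\rho}$.

(2): By (R1) each $x(a \tensor c)$ is $x'_a \cdot f_{\rho}$ for a unique $x'_a$, and uniqueness makes $x'_a$ natural in $a$.
\end{proof}

Let $Y$ be rooted and let $e$ be thin. A map $x:\Sp(e) \to Y$ is \emph{filled} when it is the spine of a cell. It is \emph{ready} when it is not filled, it has no root, and for every non-invertible outer $g:d \to e$ the map $xg:\Sp(d) \to Y$ is the spine of a cell $y_g$. The last condition is automatic for ordinary $d$.

A ready $x$ extends to a map
\[ h_x:\Lambda e \to Y, \qquad h_x(gf)=y_g \cdot f, \]
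where $f$ is inner and $g$ is outer and non-invertible. This is natural because $y_g \cdot g'=y_{gg'}$ for outer $g'$, by (R4). By (R4) again it is the only extension. It is therefore invariant under the group $H_x$ of automorphisms $\gamma$ of $e$ with $x\gamma=x$. Choose one ready pair $(e,x)$ in each isomorphism class, and let $Y'$ be the pushout of
\begin{equation}\label{eq:attach}
\coprod_{(e,x)} e/H_x \longleftarrow \coprod_{(e,x)} \Lambda e/H_x \longrightarrow Y.
\end{equation}
Write $z_x \in Y'(e)$ for the attached cell. Its spine is $x$.

\begin{lemma}\label{lem:attach}
$Y'$ is rooted, and the cells of $Y$ have the same roots in $Y'$ as in $Y$.
\end{lemma}
\begin{proof}
Call the cells of $Y$ old and the others new. The new cells are the $z_x \cdot f$ with $f$ inner. One has $z_x \cdot f=z_{x'} \cdot f'$ exactly when $x=x'$ and $f'=\gamma f$ for some $\gamma \in H_x$. Inner morphisms compose, so they carry new cells to new cells. Hence old cells acquire no further roots, and they satisfy (R1)--(R3).

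Consider a new cell $y=z_x \cdot f_R$. If $y=y' \cdot f'$ with $f'$ inner, then $y'=z_x \cdot f''$ with $f''$ inner, and $f''f'=\gamma f_R$ for some $\gamma \in H_x$. So the roots of $y$ are exactly the elements of $R$, which gives (R2). Condition (R1) for new cells follows from (\ref{eq:cancel}).

Conditions (R3) and (R4) are vacuous for ordinary shapes, so suppose that the shape $d$ of $y$ is thin. Write
\[ d=t' \tensor b \tensor c, \qquad e=t' \tensor t'' \tensor c. \]
Here $t'$ is the thin part of $d$, the supports of $R$ make up $b$, and $t''$ consists of the thin coordinates that replace them. For each cell $a$ of $\Sp(t')$,
\[ y \cdot (a \tensor b \tensor c)=h_x(a \tensor t'' \tensor c) \cdot f_R, \]
and these cells are old. So the spine of $y$ has all the roots in $R$. Suppose that it has another root $\rho$. There is at least one cell $a$, by (\ref{eq:J}). So lemma(\ref{lem:roots})(1) shows that $\rho$ is supported in $c$, and that it is a root of every $h_x(a \tensor t'' \tensor c)$. Taking faces in $t''$, it is a root of $x(a \tensor a'' \tensor c)$ for all cells $a$ of $\Sp(t')$ and $a''$ of $\Sp(t'')$. Thus $x$ has a root, contrary to readiness. This proves (R3).

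For (R4), let $y_1$ be any cell with the same shape and spine as the new cell $y$. By (R3) a cell has the same roots as its spine, so the roots of $y_1$ are also the elements of $R$. By (R2), $y_1=z \cdot f_R$ for a cell $z$ of shape $e$, and $z$ has no roots. For each cell $a$ of $\Sp(t')$, the faces of $z$ and $z_x$ at $a \tensor t'' \tensor c$ have the same image under $f_R$, so they are equal by (R1). Hence $z$ has spine $x$. Since $x$ is not filled in $Y$, the cell $z$ is new. Having no roots, it is $z_{x'} \cdot \gamma$ with $\gamma$ invertible. Then $x=x'\gamma$, so $x'=x$ and $\gamma \in H_x$. Thus $z=z_x$ and $y_1=y$.
\end{proof}

\begin{theorem}\label{thm:free}
For every presheaf $X$ on $\D$, the unit $X \to TX$ is a countable composite of pushouts of coproducts of maps $K/H \to L/H$. In each of these $K \to L$ is a pushout product
\[ j_1 \pp \dots \pp j_r \pp (\partial c \to c), \qquad r \geq 1, \quad j_i \in \ca J, \]
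and $H$ is a finite group acting on $K \to L$, freely on the cells of $L \setminus K$.
\end{theorem}
\begin{proof}
Let $Y_0$ be $X$, extended to $\D^+$ by the empty set. It has no thin cells, so it is rooted. Put $Y_{m+1}=Y_m'$, and let $Y$ be the union. By lemma(\ref{lem:attach}), $Y$ is rooted, and the roots of a cell do not depend on the stage at which they are computed.

Define the \emph{rank} of a cell to be the least $m$ for which it lies in $Y_m$. Taking faces does not increase rank. Suppose that $y=y' \cdot f_{\rho}$ with $\rho=(S,k,b)$. Then $y$ and $y'$ are inner faces of the same attached cell, so they have the same rank. A face of $y'$ at a cell of $A_k \subseteq \hk$ lies in the image of the attaching map. Therefore
\begin{equation}\label{eq:rank}
\textnormal{every face of $y'$ at a cell of $A_k$ has smaller rank than $y$.}
\end{equation}

We claim that every $x:\Sp(e) \to Y$, with $e=t \tensor c$ thin, is filled. Let $\mu(x)$ be the number of thin coordinates of $e$ plus the largest rank of a cell in the image of $x$. We use induction on the pair $(\mu(x),\deg c)$, ordered lexicographically.

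Suppose first that $x$ has a root $\rho=(S,k,b)$, and write $c/\rho=\hk \tensor c'$. By lemma(\ref{lem:roots})(2), $x=x' \circ f_{\rho}$ with $x':\Sp(t) \tensor \hk \tensor c' \to Y$. Let $x_1$ be the restriction of $x'$ to
\[ \Sp(t) \tensor A_k \tensor c'=\Sp(t \tensor \hk \tensor c'). \]
There is now one more thin coordinate, but by (\ref{eq:rank}) the largest rank has dropped. So $\mu(x_1) \leq \mu(x)$, and also $\deg c' < \deg c$. By induction $x_1$ is the spine of a cell $w$. For each cell $a$ of $\Sp(t)$, the cells $w \cdot (a \tensor \hk \tensor c')$ and $x'(a \tensor \hk \tensor c')$ have the same spine, so they agree by (R4). Hence $w \cdot f_{\rho}$ has spine $x$.

Suppose instead that $x$ has no root, and let $g:d \to e$ be outer and non-invertible with $d$ thin. Either $d$ has fewer thin coordinates than $e$, and then $\mu(xg)<\mu(x)$. Or it has the same ones, and then $\mu(xg) \leq \mu(x)$ and the ordinary part of $d$ has smaller degree than $c$. In both cases $xg$ is filled by induction. There are finitely many $g$. So for large $m$ the map $x$ lands in $Y_m$ and is either filled or ready there. It is then filled in $Y_{m+1}$, which proves the claim.

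By the claim and (R4), $Y$ is a nerve. A map from $Y_m$ to a nerve $Z$ extends uniquely to $Y_{m+1}$. Indeed $z_x$ must go to the unique cell of $Z$ whose spine is the image of $x$. By uniqueness of fillers in $Z$, this cell agrees with the image of $h_x$ on $\Lambda e$ and is fixed by $H_x$. So $Y$ is the nerve of $FX$, and $TX$ is its restriction to $\D$.

Restriction to $\D$ preserves colimits, and by (\ref{eq:cauchy}) it preserves tensor products. It therefore takes $\Lambda e \to e$ to a pushout product of the stated form. Finally $H_x$ acts freely on the inner morphisms into $e$, by (\ref{eq:cancel}).
\end{proof}

\begin{corollary}\label{cor:unit}
For the signature generated by $\ca M$, suppose that the members of $\ca J$ are anodyne. Then $X \to TX$ is a weak equivalence for every presheaf $X$.
\end{corollary}
\begin{proof}
Each map $K \to L$ in theorem(\ref{thm:free}) is anodyne. At every shape, $L$ is the disjoint union of $K$ and a free $H$-set. So in presheaves of spaces, $K/H \to L/H$ is a pushout of the map $K_{hH} \to L_{hH}$ of homotopy orbits. Since $\|-\|$ preserves colimits, it inverts the latter map. It therefore inverts $K/H \to L/H$, and all cell complexes built from such monomorphisms.
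\end{proof}

\section{The homotopy theory of algebras}
\label{sec:homotopy}
From now on the signature is the one generated by $\ca M$, and $\ca J$ contains one representative of each isomorphism class of anodyne maps satisfying (\ref{eq:J}). Every algebra is $\ca J$-injective. We first show that this makes it fibrant. The closed structure then supplies path objects, and these give the model structure.

\subsection{Approximation}
\begin{lemma}\label{lem:approx}
Let $X$ be normal and $\ca J$-injective, and let $r:|X| \to Z$ be a trivial cofibration with $Z$ fibrant. Let $A \to B$ be a monomorphism between normal presheaves, let $f:A \to X$, and let $g:|B| \to Z$ extend $r|f|$. Then $f$ extends to some $f':B \to X$ such that $r|f'|$ is homotopic to $g$ relative to $|A|$.
\end{lemma}
\begin{proof}
We build $f'$ and the homotopy one cell at a time. When a cell of shape $c$ is reached, the homotopy already built on $|\partial c|$ extends over $|c|$, because $Z$ is fibrant. It deforms $g$ there to a map agreeing with $r|f'|$ on $|\partial c|$. So it suffices to treat $\partial c \to c$. For $c=0$ this is lemma(\ref{lem:realisation})(2), so suppose $c \neq 0$.

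Any two choices of $Z$ are homotopy equivalent under $|X|$. So we may take $Z$ to be built from $|X|$ by attaching the trivial cofibrations of (M3). Since $|c|$ is finite, $g$ factors through a finite $K_0 \subseteq Z$ which is obtained from $|X_0|$ by finitely many such attachments, where $X_0 \subseteq X$ is a finite subpresheaf containing the image of $\partial c$. Put $X_1=X_0 +_{\partial c} c$. Then $g$ induces a map $|X_1| \to K_0$, which we factor through its mapping cylinder as
\[ |X_1| \to K \to K_0. \]
The object $K$ is finite and $|X_0| \to K$ is a trivial cofibration. By lemma(\ref{lem:realisation})(2) for $X_0$, the pair $(X_1,K)$ is an extension. So there is a sort $\sigma$ with $\partial\sigma=X_1$ and $|\sigma|=K$.

The inclusion $X_0 \to \sigma$ is anodyne. It satisfies (\ref{eq:J}), because $c \neq 0$ and $\partial c$ has a vertex. Hence $X_0 \to X$ extends to $\phi:\sigma \to X$. The maps $r|\phi|$ and $K \to K_0 \to Z$ agree on $|X_0|$, and $|X_0| \to K$ is a trivial cofibration. So they are homotopic relative to $|X_0|$. Take $f'$ to be the restriction of $\phi$ to $c$.
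\end{proof}

\begin{corollary}\label{cor:fibrant}
Let $Y$ be $\ca J$-injective.
\begin{enumerate}
\item $Y$ is fibrant. In particular every algebra has a fibrant underlying presheaf.
\item If $A$ is normal and $f:A \to Y$, then $(f,f):A+A \to Y$ extends to $A \tensor E$.
\end{enumerate}
\end{corollary}
\begin{proof}
Any $f:A \to Y$ with $A$ normal factors through a trivial fibration $X \to Y$ with $X$ normal, and $X$ is again $\ca J$-injective. So we may assume that $Y$ is normal and apply lemma(\ref{lem:approx}). For (1), let $A \to B$ be anodyne, and take for $g$ any extension along the trivial cofibration $|A| \to |B|$. For (2), take for $g$ the constant homotopy on $|A \tensor E|=|A| \times \I$.
\end{proof}

\subsection{Trivial fibrations}
\begin{proposition}\label{prop:trivfib}
A fibration $p:X \to Y$ with $Y$ fibrant is a trivial fibration if and only if it is a weak equivalence.
\end{proposition}
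\begin{proof}
Suppose first that $X$ and $Y$ are normal. If $p$ is a trivial fibration then it has a section $s$. By corollary(\ref{cor:fibrant})(2) there is a map $X \tensor E \to Y$ equal to $p$ at both ends. Lift it to a map $X \tensor E \to X$ with ends $1$ and $sp$. Its realisation shows that $|p|$ is a homotopy equivalence.

Conversely let $p$ be a weak equivalence, and let $u:\partial c \to X$ and $y:c \to Y$ be a lifting problem. The map $|p|$ extends to a weak equivalence $Z_X \to Z_Y$ of fibrant replacements. So $|u|$ extends to a map $|c| \to Z_X$ whose image in $Z_Y$ is homotopic to $|y|$ relative to $|\partial c|$. By lemma(\ref{lem:approx}) we may take this extension to come from some $x:c \to X$ extending $u$. Let $C$ be a sort with boundary $c +_{\partial c} c$, whose realisation is the cylinder on $|c|$ relative to $|\partial c|$. This is an extension by lemma(\ref{lem:realisation}). Applying lemma(\ref{lem:approx}) in $Y$ to the homotopy just found, we extend $(px,y)$ to a map $C \to Y$. The first inclusion $c \to C$ is anodyne, so this map lifts to $C \to X$ with first end $x$. Its second end solves the lifting problem.

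Next let $q:Y' \to Y$ be a trivial fibration with $Y'$ normal and $Y$ fibrant. It is surjective on cells, so $Y$ is the colimit of the \v{C}ech nerve of $q$ in presheaves of spaces. The terms of the \v{C}ech nerve are normal, and their projections to $Y'$ are trivial fibrations. By the first case these projections are weak equivalences, and hence so are all the face maps. Thus $q$ is a weak equivalence.

In general choose such a $q$, and let $p':X' \to Y'$ be the pullback of $p$. Then $X'$ is normal and $X' \to X$ is a trivial fibration. So $p$ is a weak equivalence if and only if $p'$ is. Since $q$ is surjective on cells, $p$ is a trivial fibration if and only if $p'$ is. The first case now applies to $p'$.
\end{proof}

\subsection{The model structure}
\begin{theorem}\label{thm:model}
$\ca A$ has a combinatorial model structure whose weak equivalences and fibrations are the maps which $U$ sends to such. Every object is fibrant, the unit is cofibrant, and $\ca A$ is a symmetric monoidal model category.
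\end{theorem}
\begin{proof}
Let $I$ consist of the maps $F\partial c \to Fc$, and let $J$ consist of the images under $F$ of the anodyne maps. We apply the recognition theorem \cite[theorem 2.1.19]{Hovey}. The weak equivalences satisfy two out of three and are closed under retracts. The members of $J$ are relative $I$-cell complexes. By corollary(\ref{cor:fibrant}) and proposition(\ref{prop:trivfib}), the $I$-injective maps are exactly the $J$-injective weak equivalences. It remains to show that a relative $J$-cell complex $i:X \to Y$ is a weak equivalence.

Put $PY=[FE,Y]$, with underlying presheaf $[E,UY]$. The pushout product of $0+0 \to E$ with an anodyne map is anodyne, so $(d_0,d_1):PY \to Y \times Y$ is $J$-injective. The two maps $0 \to E$ are anodyne, so in the same way $d_0$ and $d_1$ are $I$-injective, and hence are weak equivalences. Corollary(\ref{cor:fibrant})(2) gives a map $FE \to F0$ which is the identity at both ends. It induces $\kappa:Y \to PY$ with $d_0\kappa=d_1\kappa=1$.

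Since $X$ is $J$-injective, $i$ has a retraction $r$. The maps $\kappa i:X \to PY$ and $(ir,1):Y \to Y \times Y$ form a lifting problem for $i$ against $(d_0,d_1)$. Let $h$ be a solution. From $d_1h=1$ we see that $h$ is a weak equivalence, and so $ir=d_0h$ is one too. Thus $\|Ui\|$ has both a left and a right inverse, as required.

The functor $F$ preserves pushout products. So the pushout product of two members of $I$ is in $I$, and that of a member of $I$ with a member of $J$ is in $J$, up to isomorphism. The unit is cofibrant because $\partial 0=\emptyset$.
\end{proof}

\subsection{Comparison with $\ca M$}
\label{ssec:comparison}
We need a normal resolution which is compatible with tensor products. Let $O(c)$ be the set of functions which assign to each morphism $d \to c$ a linear order on the coordinates of $d$, compatibly with isomorphisms of $d$. Then $O$ is a presheaf. A map $X \to O$ amounts to a choice of linear order on the coordinates of each cell of $X$, compatible with isomorphisms. Hence $O$ is normal and $O \to 1$ is a trivial fibration. Placing one order after another makes $O$ a monoid for $\tensor$. Therefore
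\[ QX=X \times O \]
is a lax monoidal functor with normal values, and the projection $QX \to X$ is a monoidal natural transformation whose components are trivial fibrations. By proposition(\ref{prop:trivfib}) the projection is a weak equivalence when $X$ is fibrant.

Let $N:\ca M \to \ca P$ be the right adjoint of $|-|$. It is lax monoidal, and it takes fibrant objects to fibrant presheaves.

\begin{lemma}\label{lem:counit}
For $Z \in \ca M$ the composite $|QNZ| \to |NZ| \to Z$ is a trivial fibration. If $X$ is normal and $|X| \to Z$ is a weak equivalence with $Z$ fibrant, then its adjoint $X \to NZ$ is a weak equivalence.
\end{lemma}
\begin{proof}
Consider a lifting problem $L \to |QNZ|$, $K \to Z$ for a monomorphism $L \to K$ of finite objects. We may assume that $K$ is not initial. The first map factors through $|A|$ for some finite $A \subseteq QNZ$. Replacing $K$ by a pushout, we may assume that $L=|A|$.

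Let $v_1,\dots,v_m$ be the points of $K$ not in $|A|$. Their images in $Z$ are vertices of $NZ$, which we lift to $QNZ$. Let $A'$ be the sum of $A$ and $m$ vertices, with the resulting maps $A' \to QNZ$ and $|A'| \to K$. By (M2) subobjects with no common point are disjoint, so $|A'| \to K$ is a monomorphism. By (M4) and lemma(\ref{lem:realisation})(2) it is an extension. Let $\sigma$ be the corresponding sort. The map $K \to Z$ is a cell of $NZ$ of shape $\sigma$, whose boundary has been lifted to $QNZ$. Lift the cell itself. Its realisation solves the problem.

For fibrant $Z$ the map $QNZ \to NZ$ is a weak equivalence, so $\|NZ\| \to Z$ is an equivalence. The second statement follows by two out of three.
\end{proof}

Write $\ca P_{\nor}$ for the category of normal presheaves and $\ca A_{\textnormal{cof}}$ for that of cofibrant algebras. The tensor product preserves weak equivalences in both.
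\begin{theorem}\label{thm:comparison}
The strong symmetric monoidal functors
\[ \ca A_{\textnormal{cof}} \xleftarrow{\;F\;} \ca P_{\nor} \xrightarrow{\;|-|\;} \ca M \]
preserve weak equivalences and induce equivalences of localisations. Hence $\ca A$ presents $\ca C$ with its cartesian product.
\end{theorem}
\begin{proof}
By corollary(\ref{cor:unit}) the unit of $F \dashv U$ is a weak equivalence at every presheaf. So $F$ preserves all weak equivalences, and by a triangle identity the counit is a weak equivalence too. Thus $F$ and $U$ induce inverse equivalences between the localisations of $\ca P$ and $\ca A$.

Let $X \to X^{\dagger}$ be the functorial fibrant replacement in $\ca P$ obtained by attaching anodyne maps. It is a weak equivalence, and $X^{\dagger}$ is normal when $X$ is. The natural zigzag $X \to X^{\dagger} \leftarrow QX^{\dagger}$ shows that $\ca P_{\nor} \subseteq \ca P$ induces an equivalence of localisations. So does $\ca A_{\textnormal{cof}} \subseteq \ca A$, and this proves the statement about $F$.

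Let $Z \to Z^{\dagger}$ be a functorial fibrant replacement in $\ca M$. By lemma(\ref{lem:counit}) there are natural zigzags of weak equivalences
\[ |QNZ^{\dagger}| \to Z^{\dagger} \leftarrow Z, \qquad X \to N(|X|^{\dagger}) \leftarrow QN(|X|^{\dagger}) \]
for $Z \in \ca M$ and $X \in \ca P_{\nor}$. The first shows that $Z \mapsto QNZ^{\dagger}$ preserves weak equivalences and is right inverse to $|-|$ after localisation. The second lies in $\ca P$, which has the same localisation as $\ca P_{\nor}$, and it shows that this functor is also left inverse to $|-|$.
\end{proof}

\section{Enrichment}
\label{sec:enrichment}
We now establish the analogue of (G4). We then show that enrichment cannot be iterated within closed categories, so that $\ca A$ must be constructed afresh in each dimension.

\subsection{Categories enriched in algebras}
The homotopy category of a category enriched in $\ca A$ or in $\ca M$ has the same objects, and its morphisms are the maps from the unit to the homs in the homotopy category of the base. An enriched functor is a \emph{Dwyer--Kan equivalence} when it is a weak equivalence on homs and is essentially surjective on homotopy categories. By the rectification theorem of \cite{Haugseng}, the localisation of $\Enrich{\ca M}$ at these maps is the $\infty$-category of $\infty$-categories enriched in $\ca C$. For Rezk's model categories these are the $(n{+}1{+}k,n{+}1)$-categories; see also \cite{BR2,GH}.

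\begin{theorem}\label{thm:enriched}
The localisations of $\Enrich{\ca A}$ and $\Enrich{\ca M}$ at the Dwyer--Kan equivalences are equivalent.
\end{theorem}
\begin{proof}
The functors $F$, $U$, $Q$, $N$ and $|-|$ are lax monoidal, and the units, counits and projections relating them are monoidal. So all of these may be applied to the homs of enriched categories. For an $\ca M$-category $D$, the small object argument gives a functorial $D \to D^{\dagger}$ which is the identity on objects, such that $D^{\dagger}$ has fibrant homs. It is a weak equivalence on homs, because every object of $\ca M$ is cofibrant \cite[section 6]{SS}. For $C \in \Enrich{\ca A}$ and $D \in \Enrich{\ca M}$ put
\[ \Phi C=|QUC|, \qquad \Psi D=FQND^{\dagger}. \]
There are natural zigzags
\begin{gather*}
\Phi\Psi D=|QUFQND^{\dagger}| \leftarrow |QQND^{\dagger}| \to |QND^{\dagger}| \to D^{\dagger} \leftarrow D, \\
\Psi\Phi C=FQN(|QUC|^{\dagger}) \leftarrow FQQUC \to FUC \to C.
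\end{gather*}
The first arrow in the top row comes from the unit of $F \dashv U$. The first arrow in the bottom row comes from $QUC \to N(|QUC|^{\dagger})$. All the arrows are the identity on objects. They are weak equivalences on homs by corollary(\ref{cor:unit}), proposition(\ref{prop:trivfib}) and lemma(\ref{lem:counit}), since $Q$ is only ever applied to fibrant presheaves.

By theorem(\ref{thm:comparison}), $C$ and $\Phi C$ have the same homotopy category; in both, morphisms are represented by vertices of homs and are composed as such. So $\Phi$ preserves and reflects Dwyer--Kan equivalences. By the first zigzag $\Psi$ preserves them too, and the two functors become inverse after localisation.
\end{proof}
This completes the proof of the main theorem.

\begin{remark}
Since $T$ is a monoidal monad, \cite[section 5.1]{Weber-Multitensors} provides a distributive law of $\ca GT$ over the monad $\Gamma(\tensor)$ on graphs enriched in $\ca P$. The algebras of the composite monad are the $\ca A$-categories. So the weak $(n{+}1)$-categories of theorem(\ref{thm:enriched}) are the algebras of a monad of the kind studied there.
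\end{remark}

\subsection{The obstruction to iteration}
Let $\ca B$ be a model category presenting $(n{+}k,n)$-categories, with $n \geq 1$. A \emph{strict interval} in $\ca B$ consists of a cofibrant object $V$ presenting the terminal object, a cofibration $V+V \to I$ presenting the endpoints of the walking arrow, and endpoint preserving maps
\[ e:I \to V, \qquad m:I \to I +_V I, \]
such that $e$ is a strict two-sided counit for $m$. Categories enriched in a monoidal model category with cofibrant unit, with their usual model structure, have one: take the free enriched categories on an object and on an arrow. The next result extends the obstruction of Dolan, Bourke and Gurski \cite{BG} beyond Gray categories, under an additional hypothesis on the derived tensor product.

\begin{proposition}\label{prop:no-iteration}
If $n+k \geq 3$ and $\ca B$ has a strict interval, then no left Quillen bifunctor on $\ca B$ has the cartesian product as its derived functor.
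\end{proposition}
\begin{proof}
Suppose that $\tensor$ is such a bifunctor, and put $P=V \tensor V$. Let $\partial \to I \tensor I$ be the pushout product of $V+V \to I$ with itself, and let $S$ be the pushout of $I \tensor I$ along the map $\partial \to P$ induced by $e \tensor e$. In the category of objects under $P$, the maps $m \tensor 1$ and $1 \tensor m$ induce two comultiplications $S \to S \vee S$. They have a common strict counit, and they interchange by bifunctoriality. By the Eckmann--Hilton argument they are equal and strictly cocommutative.

The inclusion of homotopy 3-types into $(n{+}k,n)$-categories has a left adjoint. It sends $P$ and $I \tensor I$ to a point and $\partial$ to a circle, so it sends $S$ to the 3-type of $S^2$. Let $W$ be the 3-type of $S^2 \vee S^2$, let $x,y \in \pi_2W$ be the generators, and let $\tau$ be the involution exchanging the spheres. The comultiplication gives a homotopy fixed point for $\tau$ in the component $x+y$ of $\Omega^2W$. So in the fundamental groupoid of $\Omega^2W$ there is an isomorphism $h:x \tensor y \to y \tensor x$ with $\tau(h)h=1$.

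This groupoid is braided monoidal, its automorphism groups are $\pi_3W$, and the double braiding $\beta_{y,x}\beta_{x,y}$ is the Whitehead product $\pm[x,y]$; see \cite{JS}. Write $h=\beta_{x,y}+u$ with $u \in \pi_3W$. Then
\[ 0=\pm[x,y]+u+\tau u. \]
But $\pi_3W$ is free abelian on $[x,y]$ and the two Hopf maps, and $\tau$ fixes $[x,y]$ and exchanges the Hopf maps. So the coefficient of $[x,y]$ on the right is odd, a contradiction.
\end{proof}
Thus for $n \geq 3$, a model of weak $n$-categories satisfying (G3) cannot itself be a category of strictly enriched categories. In particular its identities must be weak, as they are in $\ca A$.

\appendix

\section{Rezk's model categories}
\label{sec:rezk}
\subsection{Verification of the hypotheses}
Rezk's model category $\Theta_n\textnormal{Sp}_k$ is the category of simplicial presheaves on $\Theta_n$, with the injective model structure localised at Segal, completeness and truncation maps \cite{Rezk}. It presents $(n{+}k,n)$-categories.
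\begin{proposition}\label{prop:rezk}
$\Theta_n\textnormal{Sp}_k$ satisfies \textnormal{(M1)--(M4)}.
\end{proposition}
\begin{proof}
Condition (M1) is the main theorem of \cite{Rezk}. The category $\Theta_n \times \Delta$ is countable, with finite hom-sets and a terminal object, and it is an elegant Reedy category \cite{BR1}. So the boundary inclusions of representables generate the monomorphisms, and the injective and Reedy model structures agree. Every representable has a point, and a product of representables is a finite union of representables \cite[section 2]{Berger}. This gives (M2).

For (M3) take $\I$ to be the simplicial interval. Reedy fibrancy is injectivity for the pushout products of boundary inclusions with simplicial horn inclusions, and these have finite domain and codomain. So do the Segal and truncation maps. The completeness maps are built from the nerve of the free isomorphism, which is infinite. In the presence of the Segal conditions, however, it may be replaced by a finite quotient of the 3-simplex \cite[section 10]{Rezk}. For a Reedy fibrant object, locality for a map between finite objects is injectivity for the pushout products of its mapping cylinder inclusion with the maps $\partial\Delta^m \to \Delta^m$. This gives (M3).

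For (M4), let $K \to Z$ be a trivial cofibration with $Z$ fibrant. Let $Z' \subseteq Z$ consist of the cells all of whose points are homotopic in $Z$ to points of $K$. This is the full sub-$\Theta_n$-space on a union of components of the space of objects, so it is fibrant, and it contains $K$. Extend $K \to Z'$ to a map $Z \to Z'$. The composite $Z \to Z' \subseteq Z$ is homotopic to the identity, since the two agree on $K$. Hence every point of $Z$ is homotopic to a point of $K$.
\end{proof}

\end{document}
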